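\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\PT}{{$\cal PT$}}
\newcommand{\si}{\sigma_i}
\newcommand{\sr}{\sigma_r}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Fundamental and multipole solitons stabilized by \PT-symmetric nonlinear gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existence and spectral stability of narrow solitons are proved for \PT-symmetric nonlinear lattices of arbitrary shape. Stability is decided by an explicit inequality, which gain and loss can satisfy even at a minimum of the conservative nonlinearity. For the weak, purely imaginary sinusoidal lattice, the stability threshold is the unique root of an elementary equation. Stable multipoles with any number of peaks exist without any conservative modulation, contrary to an earlier assertion. The peaks of narrow multipoles lock in phase quadrature, and the unstable eigenvalues of every symmetric phase pattern are counted.
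\end{abstract}

\maketitle

Balanced gain and loss allow a non-Hermitian system to have a real spectrum~\cite{Bender} and, in a nonlinear medium, continuous families of solitons~\cite{Muss,review}. Abdullaev, Kartashov, Konotop, and Zezyulin~\cite{AKKZ} found such families numerically when the \PT-symmetric modulation is applied to the nonlinearity. Their fundamental solitons remained stable in a purely imaginary lattice for propagation constants above $b^{cr}\approx1.05$. They also computed stable multipoles, and stated that multipoles can exist only if the conservative nonlinearity is modulated.

The closest subsequent work is Ref.~\cite{ZKK}. It observes that, at weak dissipation, the two eigenvalues leaving the origin are either real or imaginary. It decides between these cases by a numerically computed coefficient of the Evans function, and gives a scaling argument for narrow modes. Its analysis covers neither multipoles nor eigenvalues born in the continuous spectrum. Analytical results are also known for conservative nonlinear lattices~\cite{FSW} and for lattices with linear gain and loss~\cite{linear}, but they do not apply to nonlinear gain. In this Letter we prove stability, taking the whole spectrum into account, and obtain the criteria in closed form. We also construct stable multipoles of a different type, which need no conservative lattice.

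The field obeys the equation of Ref.~\cite{AKKZ},
\begin{equation}\label{model}
iq_\xi=-\tfrac12q_{\eta\eta}-[1+V(\eta)+iW(\eta)]|q|^2q .
\end{equation}
Here $V$ is even, $W$ is odd, both are real $\pi$-periodic $C^2$ functions, and $1+V(0)>0$. The standard example is
\begin{equation}\label{VW}
V=\sr\cos2\eta,\qquad W=-\si\sin2\eta .
\end{equation}
A soliton is a localized solution proportional to $e^{ib\xi}$. We call it \emph{stable} if the $L^2$ spectrum of the linearization lies on the imaginary axis. Eigenvalues with positive real part are called unstable and are counted with algebraic multiplicity. Set
\begin{equation}\label{D}
D=4W'(0)^2-3[1+V(0)]V''(0).
\end{equation}
We prove three statements.

(I) \emph{For all sufficiently large $b$ there is a family of \PT-symmetric fundamental solitons centered at $\eta=0$. They are stable if $D>0$ and have exactly one unstable eigenvalue if $D<0$.}

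(II) \emph{Take the lattice (\ref{VW}) with $\sr=0$. With $Z=\frac{\pi\sqrt p}{2}\coth\frac{\pi\sqrt p}{2}$, the equation}
\begin{equation}\label{thr}
8p(p+1)=(p+4)Z\left[4+(5p+4)Z-(p+4)\left(2Z^2-\tfrac{\pi^2}{4}p\right)\right]
\end{equation}
\emph{has exactly one positive root, $p=2/b^{cr}$. For each $b<b^{cr}$ the fundamental soliton is unstable at all small $\si>0$. For each $b_1>b^{cr}$ there is $c>0$ such that it exists and is stable whenever $b\ge b_1$ and $0<\si<c\sqrt b$.}

For the third statement fix integers $N\ge2$ and $n\ge1$. An \emph{$N$-pole} is a soliton which, as $b\to\infty$, approaches a sum of fundamental solitons placed at $\eta=jn\pi$, $j=1,\dots,N$, with phases $\theta_j$. Convergence is in $H^1$, in the scaled variables introduced below. Put $\Delta_j=\theta_{j+1}-\theta_j$.

(III) \emph{Let $W'(0)\neq0$. Then every $N$-pole has $\cos\Delta_j\to0$ for all $j$. Conversely, for any signs $s_1,\dots,s_{N-1}$ with $s_j=s_{N-j}$ and all large $b$, there is a \PT-symmetric $N$-pole with $\Delta_j\to s_j\pi/2$. Its number of unstable eigenvalues is}
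\begin{equation}\label{count}
\#\{j:s_jW'(0)<0\}\ \ \text{if } D>0,\qquad N+\#\{j:s_jW'(0)>0\}\ \ \text{if } D<0 .
\end{equation}
\emph{Thus for $D>0$, and in particular for $V\equiv0$, the pattern $s_j=\sgn W'(0)$ is stable for every $N$.}

We begin by setting $x=\sqrt{2b}\,\eta$, $t=b\xi$, and $q=[2b/(1+V(0))]^{1/2}\psi e^{ib\xi}$. This gives
\begin{equation}\label{scaled}
i\psi_t=E(\psi):=-\psi''+\psi-2g|\psi|^2\psi,\qquad
g=\frac{1+V+iW}{1+V(0)}=1+i\delta h(x)+\delta^2f(x).
\end{equation}
For (I) and (III) we take $\delta=(2b)^{-1/2}$, so that
\begin{equation}\label{narrow}
h\to \frac{W'(0)\,x}{1+V(0)},\qquad f\to\frac{V''(0)\,x^2}{2[1+V(0)]}.
\end{equation}
For (II) we take $\kappa=\sqrt{2/b}$, $\delta=\si\kappa$, $h=-\kappa^{-1}\sin\kappa x$, and $f=0$, with $\kappa$ bounded.

It suffices to argue along an arbitrary sequence $\delta\to0$, passing to subsequences when needed. In both settings $h$ is odd and $f$ is even. These functions and their first two derivatives are bounded by $C(1+x^2)$ and converge locally uniformly. Constants $C$ do not depend on $\delta$.

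We identify complex functions with real pairs and denote multiplication by $i$ by the matrix $J$. The pairing $(z,\tilde z)=\int z\cdot\tilde z\,dx$ is extended bilinearly when the pairs are complexified. The linearization at a solution $\Psi$ of $E(\Psi)=0$ is
\[
\cL=-JH_\Psi,\qquad H_\Psi=-\partial_x^2+1+U_\Psi,\qquad U_\Psi z=-2g(2|\Psi|^2z+\Psi^2\bar z).
\]
Its essential spectrum is $\pm i[1,\infty)$. The rest of the spectrum consists of eigenvalues, $(H_\Psi-\lambda J)z=0$, which correspond to exponents $b\lambda$ in Eq.~(\ref{model}). Let $R\psi(x)=\overline{\psi(-x)}$. If $R\Psi=\Psi$, then $R\cL=-\cL R$, so the spectrum is symmetric about both axes.

Write $S=\sech x$ and $T=\tanh x$. For $g=1$ and $\Psi=S$ we have $U^{(0)}=-\diag(6S^2,2S^2)$, and the following facts are classical~\cite{Weinstein,Kaup}. The kernel of $H^{(0)}$ is spanned by the $R$-odd functions $\e_1=S'$ and $\e_2=iS$. Zero is the only isolated eigenvalue of $\cL$. Its generalized eigenspace is spanned by $\e_1$, $\e_2$, and the $R$-even functions $S+xS'$ and $ixS$, where
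\begin{equation}\label{chain}
H^{(0)}(S+xS')=-2S,\qquad H^{(0)}(ixS)=-2iS' .
\end{equation}

To construct the fundamental soliton, write $E(\phi)=0$ as $\phi=e^{-|x|}*(g|\phi|^2\phi)$. We work with continuous $R$-even functions and the norm $\sup e^{|x|}|\phi|$. At $g=1$, $\phi=S$ the linearized equation has the form identity minus compact, and it has no $R$-even kernel. Restoring $g$ changes the map by $O(\delta)$ in $C^1$ on bounded sets. The contraction principle gives a locally unique solution, and
\begin{equation}\label{phi}
\phi=S+i\delta\tilde\phi+O(\delta^2e^{-|x|}),\qquad
U_\phi=U^{(0)}+\delta U^{(1)}+O\big(\delta^2(1+x^2)e^{-2|x|}\big).
\end{equation}
Here $\tilde\phi=O(e^{-|x|})$ is real and odd, so the matrix $U^{(1)}$ is odd in $x$. The expansion of $\phi$ can be differentiated twice. Since $H_\phi$ is invertible on $R$-even functions, these solitons form a smooth family in $b$.

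Next we find the four eigenvalues near the origin. Their Riesz projection $\Pi$ commutes with $R$ and differs from the unperturbed one by $O(\delta)$ as a map $L^2\to H^2$. The $R$-odd part of its range is spanned by $i\phi$ and $z=\Pi S'=S'+O(\delta)$. Since $\cL(i\phi)=0$ and $\cL$ exchanges the two $R$-parities,
\begin{equation}\label{L2}
\cL^2z=\Lambda z+{\rm const}\cdot i\phi
\end{equation}
with real $\Lambda$, and the four eigenvalues are $0,0,\pm\sqrt\Lambda$. The vector $\cL z=\Pi\cL S'$ is $R$-even and of size $O(\delta)$. Hence
\begin{equation}\label{Lz}
\cL z=\delta a_1(S+xS')+i\delta a_2xS+O(\delta^2)
\end{equation}
with bounded real $a_1,a_2$.

We compute $\Lambda$ from the balance laws for $\rho=|\psi|^2$ and the current $I={\rm Im}(\bar\psi\psi')$:
\[
\rho_t=-2I'-4\delta h\rho^2,\qquad \frac{d}{dt}\int I=\delta^2\!\int f'\rho^2-4\delta\!\int h\rho I .
\]
Together they give
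\begin{equation}\label{moment}
\frac{d^2}{dt^2}\int x\rho=2\delta^2\!\int f'\rho^2-8\delta\!\int h\rho I+16\delta\!\int xh\rho I'+32\delta^2\!\int xh^2\rho^3 .
\end{equation}
The soliton has $\rho=S^2+O(\delta)$ and $I=\delta I_0+O(\delta^2)$, where $I_0=2\int_x^\infty hS^4$.

Linearize these identities at $\phi$ in the direction $z$. Because $\phi$ decays exponentially, the linearized identities extend from test functions to $z$ and $\cL z$. The variation of $\rho$ is $(S^2)'+O(\delta)$. Denote the variation of $I$ by $\delta I_1$. By (\ref{Lz}), the continuity equation becomes
\[
a_1(T+xS^2)'=-2I_1'-4h(S^4)'+O(\delta),
\]
with the error measured in $L^1$. Integration gives $a_1=2A+O(\delta)$ and $I_1=I_0'+Y+O(\delta)$, where
\begin{equation}\label{A}
A=\int h'S^4,\qquad Y=2\int_0^xh'S^4-A(T+xS^2).
\end{equation}
The variation of $\int x\rho$ is $-2+O(\delta)$ along $z$ and zero along $i\phi$. Equations (\ref{L2}) and (\ref{moment}) therefore give $\Lambda=\delta^2[K+o(1)]$, with
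\[
-2K=\int\Big[2f'(S^4)'-8h(S^2I_0)'+16xh(S^2I_0')'+32xh^2(S^6)'-8hS^2Y+16xhS^2Y'\Big].
\]
From now on $A$ and $K$ are evaluated on the limiting $h$ and $f$. The third and fourth terms add up to $-32xhh'S^6$, which cancels against part of the last term. Integrating the others by parts, we obtain
\begin{gather}
K=\int f''S^4-4B+A\int\big[4(xh-x^2h')S^4-2h'S^2\big],\label{K}\\
B=\iint\sgn(y-x)\,S^2(x)S^4(y)\,[h'(x)h(y)+h(x)h'(y)]\,dx\,dy .\nonumber
\end{gather}
The last part of the Letter shows that no other eigenvalue lies off the imaginary axis. Thus $K<0$ gives stability, and $K>0$ gives exactly one unstable eigenvalue.

For $h=\pm\kappa^{-1}\sin\kappa x$ the integrals are elementary. Let $F_m(\kappa)=\int S^m\cos\kappa x\,dx$ and $p=\kappa^2$. Then
\[
F_2=\frac{\pi\kappa}{\sinh(\pi\kappa/2)},\qquad F_4=\frac{p+4}{6}F_2=\frac43\prod_{l\ge2}\Big(1+\frac{p}{4l^2}\Big)^{-1}.
\]
In $B$, symmetrize the integrand, put $x_\pm=y\pm x$, and use $S(x)S(y)=2/(\cosh x_++\cosh x_-)$. Integrating first over $x_-$ and then by parts in $x_+$ gives
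\[
B=-\frac4\kappa\iint\frac{\sin\kappa x_+\,\sinh x_+\,|\sinh x_-|}{(\cosh x_++\cosh x_-)^4}\,dx_+dx_-=-\frac23F_4(2\kappa).
\]
For $f=0$, Eq.~(\ref{K}) becomes $K=\frac83F_4(2\kappa)-2F_2F_4+16pF_4\,\partial_p^2F_4$. With $\Sigma_m=\sum_{l\ge2}(p+4l^2)^{-m}$, this is
\begin{equation}\label{Ksin}
K=\frac{4F_4^2}{p+4}(\Upsilon+\Xi-3),\qquad \Upsilon=4p(p+4)(\Sigma_1^2+\Sigma_2),\qquad \Xi=\frac{8(p+1)}{(p+4)Z}.
\end{equation}
Differentiating the closed form of $F_4$ instead of the product turns $K=0$ into Eq.~(\ref{thr}) for $p>0$.

The limit $p\to0$ gives $K=-16/9$ for $h=\pm x$. The $h$-dependent part of (\ref{K}) is quadratic in $h$, and $\int S^4=4/3$. The narrow limit (\ref{narrow}) therefore has
\begin{equation}\label{Knarrow}
K=-\frac{4D}{9[1+V(0)]^2},\qquad A=\frac{4W'(0)}{3[1+V(0)]},
\end{equation}
which is the criterion in (I). For example, in the lattice (\ref{VW}) with $0<\sr<1$, narrow solitons at the \emph{minima} of $V$ are stable when $4\si^2>3\sr(1-\sr)$.

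For (II) we must show that (\ref{Ksin}) has just one zero. The partial-fraction expansion of $\coth$ gives $(p+4)Z=3p+4+2p(p+4)\Sigma_1$. Since $(p+4)\Sigma_1\ge\sum_{l\ge2}l^{-2}>\frac12$, we have $0<\Xi\le2$. Since $Z/\sqrt p$ decreases, $p\,\partial_p\ln\Xi>-\frac12$, and so $p\,\partial_p\ln(3-\Xi)<1$. On the other hand,
\[
p\,\partial_p\ln\Upsilon\ge1+\frac{p}{p+4}-\frac{2p}{p+16}.
\]
The right side is always positive and is at least $1$ for $p\le8$. Thus $\Upsilon/(3-\Xi)$ increases strictly from zero on $(0,8]$. For $p\ge8$,
\[
\Upsilon\ge\Upsilon(8)>384\left[\left(\tfrac1{24}+\tfrac1{44}+\tfrac1{72}\right)^2+\tfrac1{24^2}\right]>3 .
\]
Hence $K$ has a single zero, and $K<0$ exactly for $b>b^{cr}$. Moreover $K<0$ on the compact interval $0\le p\le2/b_1$, and $\delta=\si\sqrt{2/b}$, which gives the uniformity in (II). Substitution in (\ref{thr}) locates the root at $p\approx1.90$, i.e., $b^{cr}\approx1.05$. This is the value found numerically in Refs.~\cite{AKKZ,ZKK}.

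We now turn to multipoles, using a Lyapunov--Schmidt reduction of the kind familiar for conservative equations~\cite{LS}. Assume in addition that $A\ne0$, and that $g$ is uniformly bounded and $L$-periodic with
\begin{equation}\label{Lrange}
10\ln(1/\delta)\le L\le C/\delta .
\end{equation}
In (III) this holds with $L=n\pi/\delta$. Put $\ep=e^{-L}\le\delta^{10}$. Given phases $\theta_j$ and shifts $X_j=o(1)$, let $y_j=x-jL-X_j$. A subscript $j$ transports a function to the $j$th peak, as in $\phi_j=e^{i\theta_j}\phi(y_j)$. Undoing this translation and rotation gives the \emph{frame} of that peak.

Fix smooth, compactly supported, $R$-odd functions $\zeta_1,\zeta_2$ biorthogonal to $\e_1,\e_2$. Suppose $\Psi-\sum_jS_j\to0$ uniformly, and consider the bordered problem
\begin{equation}\label{border}
(H_\Psi-\lambda J)z=F+\sum_{j,\alpha}c_{j\alpha}\zeta_{j\alpha},\qquad(\zeta_{j\alpha},z)=d_{j\alpha}.
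\end{equation}
There is $\lambda_0>0$ such that for $|\lambda|\le\lambda_0$ it has a unique solution $(z,c)$, and
\begin{equation}\label{apriori}
\|z\|_{H^2}+|c|\le C(\|F\|_{L^2}+|d|).
\end{equation}
For one unperturbed peak and $\lambda=0$ this is the Fredholm alternative, and it persists for small $\lambda$. For $N$ peaks, multiply $z$ by a partition of unity that separates the peaks and has derivatives $O(1/L)$. Each piece solves the one-peak problem up to an error $o(\|z\|_{H^1})$, which gives (\ref{apriori}). Solvability follows because the problem has Fredholm index zero.

Let $\Phi=\sum_j\phi_j$ and $\varrho=\ep+\delta\max|X_j|$. Then
\[
E(\Phi)=-2\sum_j[g(x)-g(x-X_j)]|\phi_j|^2\phi_j-2g\Big(|\Phi|^2\Phi-\sum_j|\phi_j|^2\phi_j\Big)
\]
is $O(\varrho)$ in $L^2$. By (\ref{apriori}) and contraction, the equation $E(\Phi+w)=\sum c_{j\alpha}\zeta_{j\alpha}$ has a unique small solution $w$ orthogonal to all $\zeta_{j\alpha}$. It depends continuously on $(\theta,X)$, and $\|w\|_{H^2}+|c|=O(\varrho)$.

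Since $H_\Phi^\top\e_{j\alpha}=O(\delta)$ in $L^2$, we have $c_{j\alpha}=(\e_{j\alpha},E(\Phi))+o(\varrho)$. In the frame of peak $j$, the part of $E(\Phi)$ that contributes at order $\varrho$ is
\[
-2i\delta X_jh'S^3+2\ep\,U^{(0)}\big(e^{y+i\Delta_j}+e^{-y-i\Delta_{j-1}}\big).
\]
The second term is the usual tail interaction~\cite{KS}. The remaining overlaps contribute $O(L\ep^2)$. Using $\int S^3e^{\pm y}dy=2$, we find
\begin{equation}\label{reduced}
\begin{aligned}
c_{j1}&=8\ep(\cos\Delta_j-\cos\Delta_{j-1})+o(\varrho),\\
c_{j2}&=-2\delta AX_j-8\ep(\sin\Delta_j-\sin\Delta_{j-1})+o(\varrho),
\end{aligned}
\end{equation}
where terms containing $\Delta_0$ or $\Delta_N$ are omitted.

By the implicit function theorem, any $N$-pole can be written as $\Phi+w$ with $w$ orthogonal to the $\zeta_{j\alpha}$, after an $o(1)$ adjustment of $\theta$ and $X$. It has $c=0$. The second line of (\ref{reduced}) then gives $\varrho=O(\ep)$. The first line gives $\cos\Delta_j\to0$ successively for $j=1,\dots,N-1$. This proves that quadrature is necessary.

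For existence, impose $X_{N+1-j}=-X_j$ and $\theta_{N+1-j}=-\theta_j$. By uniqueness, $\Phi+w$ is then \PT-symmetric about $x=(N+1)L/2$, and $c_{N+1-j,\alpha}=-c_{j\alpha}$. Only the equations with $j\le N/2$ remain, and the unknowns are $\Delta_j$ and $\delta X_j/\ep$ with $j\le N/2$. In these variables $c/\ep$ converges locally uniformly. With $s_0=s_N=0$, the limit vanishes at
\[
\Delta_j=s_j\pi/2,\qquad \delta X_j/\ep=-4(s_j-s_{j-1})/A,
\]
where its Jacobian is triangular and invertible. The Brouwer degree provides a nearby zero of $c$. This gives the $N$-pole $\Psi=\Phi+w$, with $w=O(\ep)$ and $\delta X_j=O(\ep)$.

To find its eigenvalues in $|\lambda|<\lambda_0$, assume $K\neq0$. As in the theory of multipulses~\cite{Sandstede}, the problem will reduce to a tridiagonal matrix. Setting $F=0$ in (\ref{border}) defines an analytic $2N\times2N$ matrix by $c=M(\lambda)d$. The eigenvalues are the zeros of $\det M$, with their algebraic multiplicities~\cite{SZ}.

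Let $m(\lambda)$ be the corresponding $2\times2$ matrix for $\phi$. The one-peak problem and its transpose have solutions $r_\alpha$ and $\tilde r_\beta$, both biorthogonal to $\zeta_1,\zeta_2$, with
\[
(H_\phi-\lambda J)r_\alpha=\sum_\beta m_{\beta\alpha}\zeta_\beta,\qquad
(H_\phi^\top+\lambda J)\tilde r_\beta=\sum_\alpha m_{\beta\alpha}\zeta_\alpha .
\]
At $\delta=0$, Eq.~(\ref{chain}) gives $m=\diag(\lambda^2/2,-\lambda^2/2)+O(\lambda^3)$. Choose $\lambda_0$ so small that the determinant of this matrix vanishes only at the origin in $|\lambda|\le\lambda_0$. By (\ref{apriori}), $M$ converges uniformly on this disc to the direct sum of $N$ copies of it. The disc therefore contains exactly $4N$ eigenvalues. We shall find all of them in $|\lambda|\le C\delta$, and we work in that range.

There $r_\alpha$ and $\tilde r_\alpha$ equal $\e_\alpha+O(\delta)$ in $H^2$, so $m_{\beta\alpha}=(\e_\beta,H_\phi\e_\alpha)+O(\delta^2)$. The diagonal first-order terms vanish because $U^{(1)}$ is odd. In $m_{21}$ we may replace $\e_1$ by $\phi'$ and use $H_\phi\phi'=2g'|\phi|^2\phi$. The zeros of $\det m$ are already known, and the quotient $\det m/[\lambda^2(\lambda^2-\Lambda)]$ converges uniformly by the maximum principle. Thus
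\begin{equation}\label{m}
m_{11},m_{22}=O(\delta^2),\qquad m_{21}=2\delta[A+o(1)],\qquad \det m=-\big[\tfrac14+o(1)\big]\lambda^2(\lambda^2-\Lambda).
\end{equation}

We also need the tails. The function $\tilde r_\beta$ is the convolution of $\frac12\Omega^{-1}e^{-|y|\Omega}$, where $\Omega=(1+\lambda J)^{1/2}$, with a source that is $O(e^{-2|y|})$ and tends to $-U^{(0)}\e_\beta$. The same holds for $r_\alpha$ with $\lambda$ replaced by $-\lambda$. Hence both functions are $O(e^{-(1-C\delta)|y|})$. Since $\delta^2L\to0$, dominated convergence gives, for bounded $y$,
\begin{equation}\label{tail}
\tilde r_1(y\pm L)=\mp2\ep\,e^{\mp y}e^{-\lambda LJ/2}(1,0)^\top+o(\ep).
\end{equation}

Let $H_j$ be $H_\phi$ transported to peak $j$, and put $P_j=H_\Psi-H_j$. Pointwise,
\[
|P_j|\le C\Big(\ep+\sum_{l\ne j}e^{-2|y_l|}\Big).
\]
Since $\delta L$ is bounded, $P_jr_{j\alpha}$, $P_j^\top\tilde r_{j\beta}$, and $P_j^\top\e_{j\beta}$ are $O(\ep)$ in $L^2$. Solve (\ref{border}) with $F=0$ and $d$ equal to the unit vector $(l,\alpha)$. By (\ref{apriori}), $z=r_{l\alpha}+O(\ep)$ and $c=O(\delta)$. Pairing the equation with $\tilde r_{j\beta}$ gives
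\begin{equation}\label{M}
M_{j\beta,l\alpha}=m_{\beta\alpha}\mathbf 1_{j=l}+(\tilde r_{j\beta},P_jr_{l\alpha})+O(\delta\ep).
\end{equation}
The middle term is $O(\ep)$, and we need its value only for $\beta=1$, $\alpha=2$. For $|j-l|\ge2$ it is $o(\ep)$. For $l=j+1$ its leading part comes from the vicinity of peak $l$, where $P_jr_{l2}\to(0,-2S^3)^\top$ in the frame of that peak. By (\ref{tail}) it equals
\[
-8\ep\sin(\Delta_j+\lambda L/2)+o(\ep)=-8\ep s_j\cos(\lambda L/2)+o(\ep).
\]
For $l=j-1$ the same calculation gives $-8\ep s_{j-1}\cos(\lambda L/2)+o(\ep)$. For $l=j$ it equals $(\e_{j1},P_j\e_{j2})+O(\delta\ep)$, whose leading term does not depend on $\lambda$.

Split $M$ into $N\times N$ blocks $M_{\beta\alpha}$. By (\ref{m}) and (\ref{M}), $M_{21}$ is invertible, and the Schur complement is
\[
M_{12}-M_{11}M_{21}^{-1}M_{22}=-\frac{\det m}{m_{21}}+(M_{12}-m_{12})+O(\delta\ep).
\]
Since $H_\Psi(i\Psi)=0$, at $\lambda=0$ this matrix annihilates a vector $(1,\dots,1)^\top+o(1)$. This fixes the diagonal terms: $(\e_{j1},P_j\e_{j2})=8\ep(s_{j-1}+s_j)+o(\ep)$. Let $Q_\lambda$ be the symmetric tridiagonal matrix with diagonal entries $s_{j-1}+s_j$ and off-diagonal entries $-s_j\cos(\lambda L/2)$. The eigenvalue equation becomes
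\begin{equation}\label{char}
\det\Big\{\lambda^2(\lambda^2-\Lambda)+64A\delta\ep\,[Q_\lambda+o(1)]\Big\}=0,
\end{equation}
where the error is analytic in $\lambda$ and uniformly small.

A real symmetric tridiagonal matrix with nonzero off-diagonal entries has simple real eigenvalues. Let $q_1,\dots,q_N$ be those of $Q_0$. The quadratic form of $Q_0$ is $\sum_js_j(v_{j+1}-v_j)^2$. Hence one $q_l$ is zero, and the others have the signs of the $s_j$. Rescaling $\lambda$ by $(\ep/\delta)^{1/2}$ in (\ref{char}), we obtain from Hurwitz's theorem $2N$ eigenvalues with
\begin{equation}\label{slow}
\lambda^2=\frac{64A\ep}{K\delta}\,[q_l+o(1)].
\end{equation}
For $q_l\ne0$, each of them is the only eigenvalue in a small disc centered on the real or imaginary axis. The symmetry of the spectrum places it exactly on that axis. The two eigenvalues belonging to $q_l=0$ are both zero, because one of them is zero and the spectrum is even.

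The other $2N$ eigenvalues are obtained by putting $\lambda=\pm\sqrt\Lambda\,(1+\ep\omega/\delta^3)$. Equation (\ref{char}) then tends to $\det(K^2\omega+32AQ_*)=0$, where $Q_*=\lim Q_{\sqrt\Lambda}$. If $K>0$, exactly $N$ of these eigenvalues are unstable. If $K<0$, then $\cos(\sqrt\Lambda L/2)\ge1$, so the limiting roots $\omega$ are real and simple. The same symmetry argument makes all $2N$ eigenvalues purely imaginary.

Together with (\ref{Knarrow}) and (\ref{slow}), this gives the count (\ref{count}) inside $|\lambda|<\lambda_0$. Also, $Q_0$ has rank $N-1$, so the kernel of $H_\Psi$ is spanned by the \PT-odd function $i\Psi$. Each of these multipoles therefore continues smoothly in $b$.

It remains to exclude eigenvalues with $|\lambda|\ge\lambda_0$ off the imaginary axis, both for $\phi$ (the case $N=1$) and for the $N$-poles. The delicate points are the edges $\pm i$, from which eigenvalues can bifurcate~\cite{edge}. In the components $u=z_1+iz_2$, $v=z_1-iz_2$, and with $\mu=i\lambda$, the eigenvalue problem reads
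\begin{equation}\label{uv}
u''+k^2u=(U_\Psi z)_u,\qquad v''-\nu^2v=(U_\Psi z)_v,\qquad k^2=\mu-1,\quad\nu^2=\mu+1 .
\end{equation}
Suppose there are nonreal eigenvalues $\mu$ with $|\mu|\ge\lambda_0$ along a sequence $\delta\to0$. By symmetry we may take ${\rm Re}\,\mu\ge0$, and we choose ${\rm Im}\,k>0$ and ${\rm Re}\,\nu\ge1$. For the potential $U^{(0)}$, Eq.~(\ref{uv}) has Kaup's solutions~\cite{Kaup}
\begin{equation}\label{Kaup}
(u,v)=e^{\pm ikx}\big((\pm ik-T)^2,\,-S^2\big),\qquad (u,v)=e^{\pm\nu x}\big(-S^2,\,(\pm\nu-T)^2\big).
\end{equation}
At $k=0$ a derivative in $k$ supplies the missing, linearly growing solution.

The free Green functions give $\min(|k|,|\nu|)\sup|z|\le C\int|U_\Psi||z|$. So $k$ is bounded, and we may assume $k\to k_*$. Suppose ${\rm Im}\,k_*>0$ and normalize $\sup|z|=1$. The same inequality shows that $z$ cannot tend to zero locally near every peak. A local limit is then a bounded nonzero solution for $U^{(0)}$ with $\mu\ne0$, which (\ref{Kaup}) excludes. Hence $k_*$ is real.

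Cut the line at the midpoints between the peaks. Let $U_j(y)$ be the restriction of $U_\Psi$ to the $j$th cell, written in the frame of its peak. Outside fixed neighborhoods of the peaks, $|\Psi|''\ge\frac9{16}|\Psi|$ in the sense of distributions. The maximum principle then gives $|U_j|\le Ce^{-3|y|/2}$. Since also $\sup|U_j-U_\phi|=O(\ep)$,
\begin{equation}\label{cell}
\int e^{|y|}|U_j-U_\phi|\,dy=O(\ep^{1/3})=O(\delta^3).
\end{equation}
For $N=1$ there is one cell, and its potential is exactly $U_\phi$. In cell $j$ the eigenfunction satisfies
\begin{equation}\label{inteq}
\begin{aligned}
u&=u_j^0\cos ky+u_j^1\frac{\sin ky}{k}+\int_{-\infty}^y\frac{\sin k(y-y')}{k}(U_jz)_u\,dy',\\
v&=-\frac1{2\nu}\int e^{-\nu|y-y'|}(U_jz)_v\,dy'+(\text{the like integrals over the other cells}).
\end{aligned}
\end{equation}

Regard (\ref{inteq}) as a system for $N$ functions on the whole line, each with the norm $\sup e^{-|y|/2}|z|$. It is analytic in $k$ in a small complex disc around $k_*$, and the coupling between cells has norm $O(\ep^{1/2})$. For the single potential $U^{(0)}$ the integral operator is compact. Its homogeneous equation has only the zero solution at $k_*$. Indeed, a solution decaying at $-\infty$ is a multiple of the $e^{\nu x}$ solution in (\ref{Kaup}), which grows too fast at $+\infty$. So (\ref{inteq}) is uniquely solvable for given data $(u_j^0,u_j^1)$, with uniform bounds.

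Let $\cT(k)$ be the matrix that maps these data to the data of the free wave on the right of the single potential $U_\phi$. By (\ref{cell}), the data on the right of cell $j$ are
\begin{equation}\label{transfer}
\cT(k)(u_j^0,u_j^1)^\top+O(\delta^3)\max_l|(u_l^0,u_l^1)|,\qquad \cT=\cT^{(0)}+O(\delta).
\end{equation}
By (\ref{Kaup}), $\cT^{(0)}$ is reflectionless: it multiplies $e^{\pm iky}$ by $[(k+i)/(k-i)]^{\pm2}$. In particular, near $k=0$ its diagonal entries tend to $1$ and $\cT^{(0)}_{21}=O(k^2)$.

At $k=0$, \PT\ symmetry improves the error in the entry $21$. Let $z$ be the solution for $U_\phi$ with data $(1,0)$. Then $z=z^{(0)}+O(\delta)$, where $z^{(0)}=(T^2,-S^2)$ is even. Since $U^{(0)}$ is a symmetric matrix and $U^{(1)}$ is odd, the Wronskian identity gives
\[
\cT_{21}(0)=\int z^{(0)}\cdot(U_\phi-U^{(0)})z=\delta\int z^{(0)}\cdot U^{(1)}z^{(0)}+O(\delta^2)=O(\delta^2).
\]
Cauchy's estimate now yields $(\cT-\cT^{(0)})_{21}=O(\delta^2+\delta|k|)$.

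Write each free wave as $a^+e^{iky}+a^-e^{-iky}$. In these amplitudes, (\ref{transfer}) differs from the reflectionless relation by $O(\delta+\delta^2/|k|)$ times the largest amplitude. An eigenfunction has $a^+=0$ on the far left and $a^-=0$ on the far right. Propagate $a^+$ to the right and $a^-$ to the left. The factors acquired between peaks have modulus at most one, because ${\rm Im}\,k>0$. If $|k|/\delta^2\to\infty$, every amplitude is therefore $o(1)$ times the largest. Then all amplitudes vanish, and so does $z$.

We are left with $k=\delta^2\varkappa$, where $\varkappa$ is bounded. Use the unknowns $(u_j^0,u_j^1/\delta^2)$ and remove the constant phases. The matching conditions and the two boundary conditions form a homogeneous system of $2N$ linear equations, analytic in $\varkappa$. Propagation between peaks tends to the identity, because $\delta^2L\to0$. Passage through a peak tends to $\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$, where $\tau=\lim\cT_{21}(0)/\delta^2$.

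The determinant of the system thus converges locally uniformly to a nonzero multiple of $N\tau-2i\varkappa$. By Hurwitz's theorem it has at most one zero in any fixed disc. But the eigenvalues $\mu$ and $\bar\mu$ give two distinct zeros, $\varkappa$ and $-\bar\varkappa$. This contradiction completes the proof of (I)--(III).

The multipole proof also applies in the setting of (II), where $A=-F_4(\kappa)\ne0$. Hence the purely imaginary sinusoidal lattice supports stable $N$-peak solitons at every fixed $b>b^{cr}$, provided $\si>0$ is small and the spacing $L=n\pi\sqrt{2b}$ obeys (\ref{Lrange}). There is no conflict between (III) and the multipoles computed in Ref.~\cite{AKKZ}. Those become sign-alternating as $\si\to0$ at fixed $b$ and $\sr$, whereas (III) concerns $b\to\infty$ at fixed $\si\neq0$.

In summary, nonlinear gain and loss pin a narrow soliton through the term $4W'(0)^2$ in the criterion (\ref{D}). They also bind any number of such solitons into a stable chain with phase steps of $\pi/2$, with or without a conservative lattice. The results concern spectral stability in the stated asymptotic regimes. Nonlinear stability and the exact upper boundary of the stability domain in $\si$ are not determined here.

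\end{document}
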